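# Sharp constants for estimating Rényi and Shannon entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sample complexity of estimating Rényi entropy on $k$ symbols is known up to constant factors. We determine it up to a factor $1+o(1)$. For vanishing error we do so at every order $\alpha>0$, including the transition from bias-dominated to variance-dominated error. For fixed error we do so at every noninteger order and for Shannon entropy. The key fact is that, in the square root of the Poisson intensities, the counts of $k$ symbols reveal the Fourier frequencies below $2\sqrt{\log k}$ and no others.

## 1. Problem and results

Logarithms are natural. Let $H_\alpha(p)=(1-\alpha)^{-1}\log\sum_i p_i^\alpha$, and let $H_1$ be Shannon entropy. An estimator sees $n$ independent samples from a distribution $p$ on $k$ symbols. It knows $k$ and may be randomized.

Let $S_\alpha(k,\delta,\epsilon)$ be the least $n$ for which some estimator, for every $p$, errs by more than $\delta$ with probability at most $\epsilon$. Let $R_\alpha(k,n,\epsilon)=\inf\{\delta:S_\alpha(k,\delta,\epsilon)\le n\}$.

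Throughout, $\alpha>0$ and $\epsilon\in(0,1/2)$ are fixed and $k\to\infty$. We write
$$L=\log k,\qquad a=\min(\alpha,1),\qquad \bar a=\max(\alpha,1).$$

### Previous results

Acharya, Orlitsky, Suresh and Tyagi [1] proved $S_\alpha=\Theta(k^{1-1/\alpha}/\delta^2)$ for integers $\alpha\ge2$, and found the exponent of $k$ at noninteger orders. Wang [12] closed the remaining gap, proving for noninteger $\alpha$ that
$$S_\alpha=\Theta\!\left(\frac{k^{1/a}}{\delta^{1/\alpha}L}+\frac{k^{|1-1/\alpha|}}{\delta^2}\right).$$

For Shannon entropy, Valiant and Valiant [10] obtained $\Theta(k/L)$ at fixed accuracy. Jiao, Venkat, Han and Weissman [7] and Wu and Yang [14] showed that the minimax squared error is $\Theta(k^2/(nL)^2+L^2/n)$ for $n\gtrsim k/L$.

Adibi and Krysta [2] gave bounds uniform in $\alpha>1$ at fixed accuracy. Skórski [9] gave bounds uniform in all parameters at integer orders.

All of these results leave a constant factor undetermined.

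### New results

Put $f(x)=x^\alpha$ for $\alpha\ne1$, $f(x)=x\log x$ for $\alpha=1$, and $h(w)=f(w^2)$. Call $\alpha$ *singular* if $\alpha\notin\{2,3,\dots\}$.

Two finite symmetric positive measures on $\mathbb R$ are *matched* if their Fourier transforms agree on $[-1,1]$. A matched pair is *admissible* if all its moments are finite and, when $\alpha\ge1$, the common second moment is $1$. Define
$$W(\mu)=\begin{cases}1+\int h\,d\mu,&\alpha<1,\\ 1,&\alpha=1,\\ \int h\,d\mu,&\alpha>1,\end{cases}
\qquad
T(\mu)=\begin{cases}\dfrac{\log W(\mu)}{1-\alpha},&\alpha\ne1,\\ -\int h\,d\mu,&\alpha=1,\end{cases}$$
$$M_\alpha(\delta)=\inf\{\mu(\mathbb R):(\mu,\nu)\text{ admissible},\ |T(\mu)-T(\nu)|>2\delta\}.$$

**Theorem 1 (fixed accuracy).** For singular $\alpha$ and fixed $\delta>0$, we have $0<M_\alpha(\delta)<\infty$ and
$$S_\alpha(k,\delta,\epsilon)\sim\frac1{4\log k}\left(\frac{k}{M_\alpha(\delta)}\right)^{1/a}.$$

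The constant does not depend on $\epsilon$, so the problem has a sharp threshold.

For vanishing error, define the Bernstein constant
$$B=B_\alpha=\inf\{\|h-E\|_{L^\infty(\mathbb R)}:E\text{ entire of exponential type at most }1\}.$$
It is finite, and it is positive exactly when $\alpha$ is singular (Lemma 3). Set
$$b=\frac{B\,k^{\bar a}}{(4nL)^\alpha},\qquad
s=\begin{cases}0,&\alpha\le1/2,\\ L/(2\sqrt n),&\alpha=1,\\ \alpha\sqrt{k^{|1-1/\alpha|}/n},&\text{otherwise.}\end{cases}$$
For $\alpha>1/2$, $\alpha\ne1$, also set
$$\beta_{x,y}=\frac{b\,(1-y)\,y^{\bar a-1}}{|1-\alpha|(1+x)},\qquad
\sigma_{x,y}=\frac{s\,y^{|1-1/\alpha|/2}\,x^{1-1/(2\alpha)}}{|1-\alpha|(1+x)}.$$

Let $Z$ be standard normal. For $\beta,\sigma\ge0$, let $q(\beta,\sigma)$ be the $(1-\epsilon)$-quantile of $|\beta+\sigma Z|$. This function is continuous and homogeneous of degree one. Since $\epsilon<1/2$, it is nondecreasing in each argument. Define
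$$\mathcal E(k,n)=\begin{cases}b/(1-\alpha),&\alpha\le1/2,\\ q(b,s),&\alpha=1,\\ \sup_{x>0,\ 0<y<1}q(\beta_{x,y},\sigma_{x,y}),&\text{otherwise.}\end{cases}$$
In all cases $\mathcal E\asymp b+s$.

**Theorem 2 (vanishing error).** For every $\alpha>0$ and every sequence $n=n_k$ with $b+s\to0$,
$$R_\alpha(k,n,\epsilon)\sim\mathcal E(k,n).$$
For Shannon entropy, moreover,
$$\inf_{\hat H}\sup_p\mathbb E(\hat H-H_1(p))^2\sim\left(\frac{B_1k}{4n\log k}\right)^2+\frac{\log^2k}{4n}.\tag{1}$$

To invert this, let $z=q(0,1)$. Let $\kappa_\alpha$ equal $1/(1-\alpha)$ for $\alpha<1$, $1$ for $\alpha=1$, and $(\alpha-1)^{\alpha-2}/\alpha^\alpha$ for $\alpha>1$. Put
$$n_B=\left(\frac{\kappa_\alpha B_\alpha}{\delta}\right)^{1/\alpha}\frac{k^{1/a}}{4L},\qquad
n_V=\frac{z^2}{4\delta^2}\times\begin{cases}0,&\alpha\le1/2,\\ L^2,&\alpha=1,\\ \dfrac{(2\alpha-1)^{2-1/\alpha}}{(\alpha-1)^2}\,k^{|1-1/\alpha|},&\text{otherwise.}\end{cases}$$

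**Corollary.** If $\delta=\delta_k\to0$, then $S_\alpha(k,\delta,\epsilon)\sim n^*$, where $\mathcal E(k,n^*)=\delta$. In particular, $S_\alpha\sim n_B$ if $n_V=o(n_B)$, and $S_\alpha\sim n_V$ if $n_B=o(n_V)$.

For example, for any $\delta\to0$,
$$S_{1/2}\sim\frac{B_{1/2}^2\,k^2}{\delta^2\log k},\qquad S_2\sim\frac{3\sqrt3}{4}\,\frac{z^2\sqrt k}{\delta^2}.$$

Bernstein's limit theorem identifies $B_\alpha$ with a limit of polynomial approximation errors. Published values of those limits give $B_{1/2}=0.28016\ldots$ [11] and $B_1/4\approx0.227$ (Ibragimov's constant, as quoted in [6]). The proofs do not use these values.

**Scope.** We do not claim uniformity in $\alpha$ or $\epsilon$. We do not determine the constant for integer $\alpha\ge2$ at fixed $\delta$.

**Credit.** Pairing unbiased estimation of an approximant with dual priors follows [4, 7, 14]. Cai and Low [4] found Bernstein's constant in a sharp Gaussian minimax risk. Our duality argument is in the spirit of Polyanskiy and Wu [8]. The $\tanh$ calibration appears in [2], and the quantile $q$ in Donoho [5]. Spike-and-plateau instances appear in [1, 12, 13], and interpolation priors with a large moment ratio in [2, 12]. The main new ingredient is the exact frequency cutoff in Section 2.

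### Poisson sampling

We work with independent counts $N_i\sim\mathrm{Poi}(\lambda_i)$, using two standard reductions.

For upper bounds, $n$ samples simulate the intensities $(n-n^{2/3})p_i$, except with probability $e^{-\Omega(n^{1/3})}$. This changes $n$ by a factor $1+o(1)$, so we take $\lambda_i=np_i$.

For lower bounds, put $\Lambda=\sum_i\lambda_i$. Given the total count, the observations in random order are independent samples from $\lambda/\Lambda$. Suppose $\Lambda\ge(1+\eta)n$ with probability tending to one, for a fixed $\eta>0$. Then any $n$-sample estimator can be run on the counts, with $o(1)$ extra failure probability.

## 2. The frequency cutoff

The two lemmas below show that frequency $\tau$ in the variable $\sqrt\lambda$ costs a factor $e^{\tau^2/8}$, in both the upper and the lower bound. This factor equals $\sqrt k$ at $\tau^2=4L$.

**Lemma 1.** Let $U$ be even, entire, real on $\mathbb R$, and of exponential type at most $\tau$, where $\tau\ge1$. Suppose $|U(w)|\le A(1+w^2)^t$ on $\mathbb R$ for some real $t$. Then
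$$G(j)=\frac{d^j}{d\lambda^j}\Big[e^\lambda U(\sqrt\lambda)\Big]_{\lambda=0}$$
satisfies $\mathbb E\,G(\mathrm{Poi}(\lambda))=U(\sqrt\lambda)$ and $|G(j)|\le C_tA\,\tau e^{\tau^2/8}(1+j)^t$.

*Proof.* Unbiasedness is the Taylor expansion of the entire function $e^\lambda U(\sqrt\lambda)$.

By Phragmén–Lindelöf [3, §6.2], a function of type at most $\tau$ in the upper half-plane that is bounded by $A$ on $\mathbb R$ is bounded by $Ae^{\tau\operatorname{Im}w}$. Apply this to $U(w)(w+i)^{-2t}$ and use evenness. We get
$$|U(w)|\le C_tA(1+|w|^2)^te^{\tau|\operatorname{Im}w|}.$$

The case $j=0$ is immediate. For $j\ge1$, use Cauchy's formula on the circle $\lambda=je^{i\vartheta}$. With $y=\sqrt j\,|\sin(\vartheta/2)|$ we have $\operatorname{Re}\lambda=j-2y^2$. Since $j!e^j/j^j\le e\sqrt j$,
$$|G(j)|\le C_tA(1+j)^t\sqrt j\int_0^\pi e^{-2y^2+\tau y}\,d\vartheta.$$
The exponent is always at most $\tau^2/8$, and it is at most $-y^2$ when $y\ge\tau$. Also $y\ge\sqrt j\,\vartheta/\pi$. So the integral is $O(\tau e^{\tau^2/8}/\sqrt j)$. ∎

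**Lemma 2.** Let $\mu_\pm$ be fixed matched probability measures with all moments finite. Fix $\gamma>1$ and put $\tau^2=4\gamma L$. There are laws $\Pi_\pm$ on $[0,\infty)$ such that, for $l\le k$ independent intensities $\lambda_i\sim\Pi_\pm$:

- (a) The two laws of $(N_1,\dots,N_l)$ have total variation distance $o(1)$.
- (b) The mean of $\lambda_i$ is the same under both laws and is $O(1/L)$. Its variance is $O(1)$.
- (c) For $g(x)=x$ and for $g=f$, we have $\sum_i g(\tau^2\lambda_i)=l\int g(w^2)\,d\mu_\pm+o_P(k)$.

*Proof.* Let $K_j(w)=e^{-w^2}w^{2j}/j!$. Then
$$|K_j(x+iy)|=e^{2y^2}K_j\big(\sqrt{x^2+y^2}\big).$$
The integral of the last factor over $x$ is at most $3$. Indeed, $|x|\le1$ contributes at most $2$, and the substitution $\lambda=x^2+y^2$ bounds the rest by $1$. Shifting the Fourier contour by $|t|/4$ gives $|\hat K_j(t)|\le3e^{-t^2/8}$.

Let $P_\pm(j)=\int K_j(w/\tau)\,d\mu_\pm$. By Fourier inversion and matching,
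$$|P_+(j)-P_-(j)|\le\frac3\pi\int_{|t|>\tau}e^{-t^2/8}\,dt\le Ck^{-\gamma/2}.$$

Put $J=\lceil k^{(\gamma-1)/(2\alpha+6)}\rceil$. Under $\Pi_\pm$, let $\lambda$ be uniform on $[0,2J]$ with probability $J^{-2\alpha-3}$. Otherwise let $\lambda=w^2/\tau^2$ with $w\sim\mu_\pm$.

For $j<J$, Markov's inequality for a Gamma variable gives $\int_0^{2J}e^{-\lambda}\lambda^j/j!\,d\lambda\ge1/2$. So each count $j<J$ has probability at least $J^{-2\alpha-4}/4$ under both priors. The squared Hellinger distance for one count is therefore at most
$$CJ^{2\alpha+5}k^{-\gamma}+\sum_{j\ge J}\big(P_+(j)+P_-(j)\big)=o(1/k).$$
Here the tail is controlled because every moment of $P_\pm$ is bounded uniformly in $k$. Tensorization proves (a).

The measures $\mu_\pm$ have the same second moment. The common uniform component contributes $o(1)$ to the first two moments of $g(\tau^2\lambda)$. This gives (b), and Chebyshev's inequality gives (c). ∎

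## 3. Approximation and duality

Let $V$ be the space of real even Schwartz functions whose Fourier transform is supported in $[-1,1]$. A pair $(\mu,\nu)$ is matched exactly when $\mu-\nu$ annihilates $V$.

Fix $\varphi\in V$ with $0\le\varphi\le1=\varphi(0)$. Fix $\psi\in V$ with $\hat\psi$ supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. Put
$$F=h*\psi,\qquad r=h-F.$$
By Paley–Wiener, $F$ is even and entire of type at most $1/2$. It and its derivatives grow polynomially on $\mathbb R$.

The function $r$ is continuous and agrees with a Schwartz function outside a compact set. To see this, write $h=h_0+h_1$ with $h_0$ compactly supported and $h_1$ smooth. Then $h_0*\psi$ is Schwartz. Also $h_1^{(j)}(w)=O((1+|w|)^{2\alpha-j})$ for $j>2\alpha$, while $\psi$ has integral $1$ and vanishing higher moments. Taylor's formula to arbitrary order shows that $h_1-h_1*\psi$ is Schwartz.

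For $\eta\le1/2$, the function $F(w)\varphi(\eta w)$ lies in $V$. Letting $\eta\to0$ shows that every matched pair with all moments finite satisfies
$$\int h\,d(\mu-\nu)=\int r\,d(\mu-\nu).\tag{2}$$

**Tapering.** Let $\mu^\eta$ be the image of $\varphi(\eta w)\mu(dw)$ under $w\mapsto(1-\eta)w$. It has all moments finite, and its mass and second moment are at most those of $\mu$. Tapering preserves matching, because $\cos(t(1-\eta)w)\varphi(\eta w)\in V$ for $|t|\le1$. As $\eta\to0$, the integrals of $1$, of $r$, and of any $\mu$-integrable power $|w|^t$ with $t>0$ converge to their values under $\mu$.

**Lemma 3.** We have $B=\inf_{v\in V}\|r-v\|_\infty$, and $B>0$ exactly when $\alpha$ is singular. In that case there are matched probability measures $\mu_\pm$, with all moments finite, for which $\int h\,d(\mu_+-\mu_-)$ is arbitrarily close to $2B$.

*Proof.* Each $F+v$ has type at most $1$, so $B\le\inf_v\|r-v\|_\infty$.

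Conversely, let $E$ have type at most $1$ with $\|h-E\|_\infty<\infty$. After symmetrizing, $E$ is real and even. The function $E-F$ is bounded on $\mathbb R$, so its spectrum lies in $[-1,1]$ and its derivatives are bounded. Hence $v(w)=(E-F)((1-\eta)w)\,\varphi(\eta w)$ lies in $V$, and
$$|r(w)-v(w)|\le|r(w)-r((1-\eta)w)\varphi(\eta w)|+\|h-E\|_\infty.$$
The first term tends to zero uniformly as $\eta\to0$, since $r\in C_0(\mathbb R)$.

If $B=0$, then $r$ is a uniform limit of elements of $V$. It then has compact spectrum, so $h$ is smooth and $\alpha$ is not singular. For nonsingular $\alpha$, $h$ is a polynomial and $r=0$.

Suppose $B>0$. Hahn–Banach in $C_0(\mathbb R)$ gives a symmetric signed measure $\Delta$ of norm $1$ that annihilates $V$ and has $\int r\,d\Delta=B$. Its total mass is zero, so $2\Delta^+$ and $2\Delta^-$ are matched probability measures. Taper them, renormalize, and use (2). ∎

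Now fix $\delta>0$. Put $\theta=\tanh(|1-\alpha|\delta)$ for $\alpha\ne1$ and $\theta=\delta$ for $\alpha=1$. Let $X_m$ be the convex set of symmetric positive measures with mass at most $m$ and $W<\infty$. For $\alpha>1$ we also require second moment $1$, and for $\alpha=1$ second moment at most $1$.

**Lemma 4.** For singular $\alpha$, we have $(\theta/B)^{1/\bar a}\le M_\alpha(\delta)<\infty$. For each $0<m<M_\alpha(\delta)$ there are $\theta'<\theta$, $v\in V$ and $c\in\mathbb R$ such that
$$\Big|\int(r-v)\,d\mu-c\Big|\le\theta'W(\mu)\qquad\text{for all }\mu\in X_m.\tag{3}$$

*Proof.* Write $M=M_\alpha(\delta)$ and
$$\Gamma_{v,t}(\mu,\nu)=\int(r-v)\,d(\mu-\nu)-t\big(W(\mu)+W(\nu)\big),\qquad\Gamma=\Gamma_{0,\theta}.$$
By (2), an admissible pair has $|T(\mu)-T(\nu)|>2\delta$ exactly when $\Gamma>0$ for one of its two orderings.

*Step 1: the lower bound on $M$.* An admissible pair of mass $m$ has $\int r\,d(\mu-\nu)\le2mB$ by Lemma 3. It also has $W\ge m^{1-\bar a}$, by Jensen's inequality when $\alpha>1$. So $\Gamma>0$ forces $Bm^{\bar a}>\theta$.

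*Step 2: finiteness.* Let $l=\lfloor\alpha\rfloor$, and write $\mathbf d_x$ for the unit mass at $x$. Lagrange interpolation gives $c_j=O(\eta^{-l})$ such that $\mathbf d_1-\sum_{j=0}^lc_j\mathbf d_{j\eta}$ annihilates polynomials of degree at most $l$. Let $\Delta$ be its symmetric lift under $x=w^2$, and put
$$\chi(\Delta)=\int h\,d\Delta\Big/\int|w|^{2\alpha}\,d|\Delta|.$$
For noninteger $\alpha$, $\chi(\Delta)\to1$ as $\eta\to0$. For $\alpha=1$, $\chi(\Delta)=\frac12\log(1/\eta)$. Fix $\eta$ with $\chi(\Delta)>\theta$.

Let $\psi_\sigma(w)=\sigma\psi(\sigma w)$. Since $\Delta$ annihilates polynomials of degree at most $2l+1$, Taylor's formula gives, for every $j$,
$$|\Delta*\psi_\sigma(w)|\le C_j\sigma^{2l+3}(1+\sigma|w|)^{-j}\qquad(0<\sigma\le1).$$
Hence $\int(1+|w|)^t|\Delta*\psi_\sigma|\,dw\to0$ as $\sigma\to0$, whenever $2\alpha<t<2l+2$.

For small $\sigma$, the measure $\Delta'=\Delta-\Delta*\psi_\sigma$ therefore has $\chi(\Delta')>\theta$. It has all moments finite, and its Fourier transform vanishes near $0$. Dilate it so that the transform vanishes on $[-1,1]$. Dilation preserves $\chi$; for $\alpha=1$ this uses $\int w^2\,d\Delta'=0$.

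Multiply the two Jordan parts by a common constant. For $\alpha\ge1$ choose it to make the second moments $1$, and for $\alpha<1$ choose it large. The result is an admissible pair with $\Gamma>0$.

*Step 3: no matched pair in $X_m^2$ has $\Gamma\ge0$.* Suppose one does. Mix it with a small positive weight of the pair from Step 2. As $\Gamma$ is affine, this gives a matched pair with $\Gamma>0$ and mass less than $M$. A sufficiently slight tapering keeps both properties.

If $\alpha\ge1$, the common second moment is now some $t\le1$. Add $(1-t)(\mathbf d_A+\mathbf d_{-A})/(2A^2)$ to both measures. For $\alpha>1$ take $A=1$, noting that $t$ can be made arbitrarily close to $1$. For $\alpha=1$ take $A$ large. We obtain an admissible pair with $\Gamma>0$ and mass less than $M$, a contradiction.

*Step 4: separation.* For $v\in V$ and $t\in[\theta/2,\theta)$, the set $\{\Gamma_{v,t}\ge0\}\subset X_m^2$ is compact under vague convergence. Indeed, $r-v\in C_0$, the function $W$ is lower semicontinuous, and $W$ is bounded on this set. For $\alpha>1$, that bound makes $w^2$ uniformly integrable, which preserves the second-moment constraint.

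A point in all these sets would be matched and have $\Gamma\ge0$. By Step 3, finitely many of the sets, indexed by $(v_i,t_i)$, already have empty intersection. Put $\theta'=\max_it_i$.

The image of $X_m^2$ under $(\Gamma_{v_i,\theta'})_i$ is convex and misses the nonnegative orthant. Separation gives a convex combination $v$ of the $v_i$ with $\Gamma_{v,\theta'}\le0$ on $X_m^2$. Equivalently,
$$\sup_{\mu\in X_m}\Big[\int(r-v)\,d\mu-\theta'W(\mu)\Big]\le\inf_{\nu\in X_m}\Big[\int(r-v)\,d\nu+\theta'W(\nu)\Big].$$
Any $c$ between the two sides satisfies (3). ∎

## 4. The estimator

Let $\lambda_i=np_i$, $Q=\sum_if(\lambda_i)$ and $\omega=b+s$. Then
$$H_\alpha(p)=\frac{\log(Q/n^\alpha)}{1-\alpha}\quad(\alpha\ne1),\qquad H_1(p)=\log n-\frac Qn.\tag{4}$$
Put $D=Q$ for $\alpha\ne1$ and $D=n$ for $\alpha=1$. The power-mean inequalities give
$$D\ge n^\alpha k^{1-\bar a},\qquad Db\ge\frac{Bk}{(4L)^\alpha}.\tag{5}$$
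We also have
$$\alpha^2\sum_i\lambda_i^{2\alpha-1}\le D^2s^2\quad(\alpha>\tfrac12,\ \alpha\ne1),\qquad Q^{-1/\alpha}\le s^2\quad(\alpha>1).\tag{6}$$
These follow from (5) and $\sum_i\lambda_i^{2\alpha-1}\le k^{1/a-1}Q^{2-1/\alpha}$.

Fix $\gamma\in(0,1)$ and $v\in V$, taking $v=0$ for nonsingular $\alpha$. Put $\tau^2=4\gamma L$, $w_i=\tau\sqrt{\lambda_i}$, $\Phi(\lambda)=F(\sqrt\lambda)$, and
$$U(w)=r(w)-\tau^{-2\alpha}(r-v)(\tau w).$$
The function $h(w)-\tau^{-2\alpha}h(\tau w)$ is a polynomial. So $U$ is entire of type at most $\tau$, and it is bounded on $\mathbb R$ uniformly in $k$.

Let $G$ and $G^*$ be the functions that Lemma 1 attaches to $F$ and $U$. Our estimator is
$$\hat Q=\sum_i(G+G^*)(N_i)-c_n\Big(\sum_iN_i-n\Big),$$
where $c_n=\log(n/\sqrt k)$ for $\alpha=1$ and $c_n=0$ otherwise. Put $d_i=\Phi'(\lambda_i)-c_n$.

**Lemma 5.** Suppose $\alpha$ is singular or $s\to0$. Then
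$$\hat Q-Q=-\tau^{-2\alpha}\sum_i(r-v)(w_i)+\sum_id_i(N_i-\lambda_i)+\rho,\tag{7}$$
where, uniformly in $p$,
$$\mathbb E\rho=0,\qquad\mathbb E\rho^2=o(D^2\omega^2),\qquad\sum_i\lambda_id_i^2\le D^2s^2+o(D^2\omega^2).$$

*Proof.* The first term of (7) is the bias, by Lemma 1. So $\rho$ is the centered sum of the $G^*(N_i)$ plus $\sum_ig_i(N_i)$, where
$$g_i(j)=G(j)-\Phi(\lambda_i)-\Phi'(\lambda_i)(j-\lambda_i).$$

Let $\nabla$ be the forward difference. For $N\sim\mathrm{Poi}(\lambda)$, we have $\mathbb E\nabla G(N)=\Phi'(\lambda)$ and the Poincaré inequality $\operatorname{Var}g(N)\le\lambda\,\mathbb E(\nabla g(N))^2$. Applying the latter twice gives
$$\operatorname{Var}g_i(N_i)\le\lambda_i^2\,\mathbb E(\nabla^2G(N_i))^2.\tag{8}$$

*Nonsingular $\alpha$.* Here $G^*=0$, and $G$ is the falling factorial of order $\alpha$. By (8) and (6),
$$\mathbb E\rho^2\le C\sum_i(\lambda_i^\alpha+\lambda_i^{2\alpha-2})\le C(Q+Q^{2-2/\alpha})=O(D^2s^4).$$
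Also $d_i=\alpha\lambda_i^{\alpha-1}$, so (6) gives the last claim.

*Singular $\alpha$: the remainder.* By Lemma 1 and (5),
$$\operatorname{Var}\sum_iG^*(N_i)=O(Lk^{1+\gamma})=o(D^2b^2).$$

The function $\Phi''(w^2)=(F''(w)-F'(w)/w)/(4w^2)$ is entire of type at most $1$. It is $O((1+w^2)^{\alpha-2})$ on $\mathbb R$, because $\Phi-f$ and its derivatives decay rapidly at infinity. Its unbiased estimator is $\nabla^2G$, so Lemma 1 gives $|\nabla^2G(j)|\le C(1+j)^{\alpha-2}$.

Since $\mathbb E(1+N)^t\le C_t(1+\lambda)^t$ for every real $t$, (8) yields
$$\sum_i\operatorname{Var}g_i(N_i)\le C\sum_i(1+\lambda_i)^{2\alpha-2}.$$
For $\alpha\le1$ this is $O(k)$. For $\alpha>1$, splitting at $\lambda_i=L$ bounds it by $O(kL^{2\alpha-2}+D^2s^2/L)$. Both bounds are $o(D^2\omega^2)$.

*Singular $\alpha$: the linear term.* For $\alpha\ne1$, the rapid decay of $\Phi'-f'$ gives
$$\sum_i\lambda_id_i^2\le\alpha^2\sum_{\lambda_i>1}\lambda_i^{2\alpha-1}+O(k).\tag{9}$$
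This is $O(k)$ for $\alpha\le1/2$. For larger $\alpha$, use (6).

For $\alpha=1$, we have $d_i=\log((p_i+1/n)\sqrt k)+O(1)$. Hence
$$|d_i|\le L/2+\log_+(1/(kp_i))+O(1).$$
Since $\sum_ip_i\log_+^2(1/(kp_i))=O(1)$, Minkowski's inequality gives
$$\sum_i\lambda_id_i^2\le n(L/2+O(1))^2=(1+o(1))D^2s^2.\qquad∎$$

## 5. Proof of Theorem 1

**Upper bound.** Fix $m<M_\alpha(\delta)$ and $\gamma<1$. Take $v,c,\theta'$ from Lemma 4, and choose $n$ by $(\tau^2n)^a=k/m$. Then $b=O(1)$ and $s\to0$. Put
$$\mu_p=\frac m{2k}\sum_i(\mathbf d_{w_i}+\mathbf d_{-w_i}),\qquad A=\frac{m\tau^{2\alpha}}k,\qquad\tilde Q=\hat Q+\frac cA.$$
By Lemma 5, uniformly in $p$,
$$A(\tilde Q-Q)=c-\int(r-v)\,d\mu_p+o_P(AD).$$

If $\alpha\ge1$, then $\mu_p\in X_m$ and $W(\mu_p)=AD$, so (3) applies to $\mu_p$.

If $\alpha<1$, then $AD=\sum_ip_i^\alpha\ge1$. We apply (3) to the restriction $\mu'$ of $\mu_p$ to $[-\tau,\tau]$. Restricting changes the integral of $r-v$ by $o(1)$. The symbols with $\lambda_i>1$ have total probability at least $1-k/n=1-o(1)$. Therefore
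$$W(\mu')=1+\sum_{\lambda_i\le1}p_i^\alpha\le AD+o(1).$$

In both cases $|\tilde Q-Q|\le(\theta'+o_P(1))D$, which is at most $\theta D$ with probability $1-o(1)$. For $\alpha=1$, output $\log n-\tilde Q/n$. Otherwise output
$$\frac1{1-\alpha}\log\frac{\tilde Q}{n^\alpha\sqrt{1-\theta^2}}.$$
Here and below the output is arbitrary if the logarithm is undefined. The error is at most $\delta$, since $\frac12\log\frac{1+\theta}{1-\theta}=|1-\alpha|\delta$ for $\alpha\ne1$. Let $m\uparrow M_\alpha(\delta)$ and $\gamma\uparrow1$.

**Lower bound.** Take an admissible pair $\mu_\pm$ of mass $m$ with $|T(\mu_+)-T(\mu_-)|>2\delta$. Fix $\gamma>1$ and apply Lemma 2 to $\mu_\pm/m$. Again define $n$ by $(\tau^2n)^a=k/m$.

For $\alpha\ge1$, draw all $k$ intensities from $\Pi_\pm$. For $\alpha<1$, draw $k-1$ of them and set $\lambda_k=n$. Lemma 2(c) gives $\Lambda/n\to1$ in probability, and
$$H_\alpha(\lambda/\Lambda)=\mathbf 1_{\{\alpha\ge1\}}\log(k/m)+T(\mu_\pm)+o_P(1).$$

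Fix $\eta>0$. A $(\delta,\epsilon)$-estimator using at most $(1-\eta)n$ samples would distinguish the two priors, with error probabilities summing to at most $2\epsilon+o(1)$. As $2\epsilon<1$, this contradicts Lemma 2(a). Let $\eta\downarrow0$, $\gamma\downarrow1$ and $m\to M_\alpha(\delta)$. ∎

## 6. Proof of Theorem 2

It suffices to argue along subsequences, so we assume that $(b,s)/\omega$ converges. For singular $\alpha$, the hypothesis $b\to0$ implies $k/(nL)\to0$.

### 6.1 Upper bound

Fix $\gamma<1$ and choose $v$ with $\|r-v\|_\infty\le B/\gamma$. Define $\hat H$ by substituting $\hat Q$ in (4). Consider any sequence $p=p^{(k)}$, and put $P=\sum_ip_i^\alpha$.

**Bias and variance.** For singular $\alpha$, choose $A_k\to\infty$ with $A_k\le\tau$ and $kA_k^2/(nL)\to0$. Call symbol $i$ *light* if $w_i\le A_k$. For nonsingular $\alpha$, no symbol is light.

The light symbols have total probability $o(1)$. Let $I$ be the set of the other symbols, and write $|I|=yk$. Since $r-v$ vanishes at infinity,
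$$\frac{|\mathbb E\hat Q-Q|}D\le\gamma^{-\alpha-1}\,b\,(1-y+o(1))\,\frac{n^\alpha k^{1-\bar a}}D.\tag{10}$$

For $\alpha\le1/2$ and for $\alpha=1$, the bounds (5), (10) and Lemma 5 are all we need. For the other orders, (9), or the exact formula for $d_i$ in the nonsingular case, gives
$$\frac1{D^2}\sum_i\lambda_id_i^2\le\frac{\alpha^2}{nP^2}\sum_{i\in I}p_i^{2\alpha-1}+o(\omega^2).\tag{11}$$
We claim that, along a subsequence, some $x=x_k\ge0$ satisfies
$$\frac{k^{1-\bar a}}P\le\frac{y^{\bar a-1}}{1+x}+o(1),\qquad
\frac{\sum_{i\in I}p_i^{2\alpha-1}}{k^{|1-1/\alpha|}P^2}\le\frac{y^{|1-1/\alpha|}x^{2-1/\alpha}}{(1+x)^2}+o(1).\tag{12}$$

*Case $1/2<\alpha<1$.* Let $x$ be the sum of $p_i^\alpha$ over $i\in I$ with $p_i\le1/(kL)$. By concavity, these symbols contribute at most $(yk)^{1/\alpha-1}x^{2-1/\alpha}$ to $\sum p_i^{2\alpha-1}$.

The symbols with $p_i>1/(kL)$ have total probability at least $1-1/L$, so $P\ge1-1/L+x$. Their contribution to $\sum p_i^{2\alpha-1}$ is at most $(kL)^{1-\alpha}P=o(k^{1/\alpha-1}P^2)$. This proves (12).

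*Case $\alpha>1$.* If $k^{\alpha-1}P\to\infty$, both left sides in (12) tend to zero, because $\sum_ip_i^{2\alpha-1}\le P^{2-1/\alpha}$. So assume that $k^{\alpha-1}P$ is bounded.

The symbols with $p_i>L/k$ have total probability at most $P(k/L)^{\alpha-1}=o(1)$. Write their contribution to $P$ as $x(yk)^{1-\alpha}$. Their contribution to $\sum p_i^{2\alpha-1}$ is then at most $(x(yk)^{1-\alpha})^{2-1/\alpha}$.

The remaining symbols of $I$ have total probability $1-o(1)$. Convexity gives $P\ge(1-o(1)+x)(yk)^{1-\alpha}$. Their contribution to $\sum p_i^{2\alpha-1}$ is at most $(L/k)^{\alpha-1}P\le L^{\alpha-1}P^2$. This proves (12).

**Normal limit.** We have $\max_i|d_i|=o(D\omega)$ in every case:

- For $\alpha<1$, the $d_i$ are bounded and $Db\to\infty$.
- For $\alpha=1$, $|d_i|=O(L+\log n)$ and $Ds=L\sqrt n/2$.
- For $\alpha>1$, $|d_i|=O(Q^{1-1/\alpha})=O(Ds^2)$, by (6).

Put $t_i=d_i/(D\omega)$. The log characteristic function of $\sum_it_i(N_i-\lambda_i)$ at $\zeta$ is
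$$\sum_i\lambda_i(e^{\mathrm i\zeta t_i}-1-\mathrm i\zeta t_i)=-\frac{\zeta^2}2\sum_i\lambda_it_i^2+o(1).$$
By (7) and the delta method, $(\hat H-H_\alpha(p))/\omega$ converges along a further subsequence to $\beta+\sigma Z$ for some $\beta,\sigma$. By Lemma 5, (10)–(12) and the monotonicity of $q$,
$$q(|\beta|,\sigma)\le\gamma^{-\alpha-1}\lim\mathcal E/\omega.$$
So the probability of an error above $\gamma^{-\alpha-2}\mathcal E$ has limit strictly below $\epsilon$. The sequence $p^{(k)}$ was arbitrary, so $R_\alpha\le\gamma^{-\alpha-2}\mathcal E$ for large $k$. Let $\gamma\uparrow1$.

### 6.2 Lower bound

Fix $\gamma>1$, and put $n'=\gamma n$ and $\tau^2=4\gamma L$. For $\alpha\le1/2$ set $x=y=0$. For $\alpha=1$ set $y=1/L$. Otherwise fix $x>0$ and $y\in(0,1)$. In these three cases, let $(\beta,\sigma)$ denote $(b/(1-\alpha),0)$, $(b,s)$ and $(\beta_{x,y},\sigma_{x,y})$, respectively.

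**The prior.** Let $u$ be a uniform random sign. Divide the alphabet into three blocks.

- Block 1 is one symbol, of intensity $\Lambda_1$.
- Block 2 has $k_2=\lceil yk\rceil$ symbols, each of intensity $\Lambda_2/k_2$. It is absent when $y=0$.
- Block 0 has the remaining $k_0$ symbols, with independent intensities from $\Pi_u$.

Here $\Pi_\pm$ come from Lemmas 2 and 3, for a pair with $\int h\,d(\mu_+-\mu_-)=2B'$ and $B/\gamma\le B'\le B$. For nonsingular $\alpha$, block 0 has zero intensities instead.

Give $\Lambda_1,\Lambda_2$ independent Gamma priors, with shape $(\gamma-1)\ell_j$ and rate $\gamma-1$. Their means are
$$(\ell_1,\ell_2)=\begin{cases}(n',\ell),&\alpha<1,\\ (n'/2,n'/2),&\alpha=1,\\ (\ell,n'),&\alpha>1,\end{cases}\qquad\ell=n'x^{1/\alpha}k_2^{-|1-1/\alpha|}.$$
For the blocks that are present, $\ell_j\to\infty$ because $\omega\to0$. The variables $\xi_j=(\Lambda_j-\ell_j)/\sqrt{\ell_j}$ are $O_P(1)$.

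Let $\Lambda_0$ and $Q_0$ be the sums of $\lambda_i$ and $f(\lambda_i)$ over block 0. For singular $\alpha$, Lemma 2 gives
$$\Lambda_0=\ell_0+O_P(\sqrt k),\qquad Q_0=\bar Q_0+\tau^{-2\alpha}\big(uk_0B'+o_P(k)\big).$$
The numbers $\ell_0$ and $\bar Q_0$ do not depend on $u$. We have $\ell_0=O(k/L)$ and $\bar Q_0=O(k/L^\alpha)$, with an extra factor $\log L$ in the latter when $\alpha=1$. In particular $\Lambda/n'\to1$ in probability, so the Poisson reduction applies.

**Expansion of the entropy.** We claim that
$$H_\alpha(\lambda/\Lambda)=H^0\pm u\beta'+\sigma_1\xi_1+\sigma_2\xi_2+o_P(\omega),\tag{13}$$
with deterministic coefficients satisfying $\gamma^{-2\alpha-1}\beta\le\beta'\le\beta$ and $\sigma_1^2+\sigma_2^2=\sigma^2/\gamma$.

The entropy is a function of $(Q_0,\Lambda_0,\Lambda_1,\Lambda_2)$ through
$$\Lambda=\Lambda_0+\Lambda_1+\Lambda_2,\qquad Q=Q_0+f(\Lambda_1)+k_2f(\Lambda_2/k_2).$$
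Apply the mean value theorem on the segment from $(\bar Q_0,\ell_0,\ell_1,\ell_2)$.

*Case $\alpha\ne1$.* We have $(1-\alpha)H_\alpha=\log Q-\alpha\log\Lambda$. On the segment,
$$Q=(1+o_P(1))(n')^\alpha(yk)^{1-\bar a}(1+x),$$
with the convention $0^0=1$. So $Q_0$ contributes $\pm u\gamma^{-2\alpha}(B'/B)\beta$ for singular $\alpha$, up to $o_P(\omega)$.

The block with mean $\ell$ contributes its $\xi_j$ times a coefficient of magnitude
$$\frac{\alpha x}{|1-\alpha|(1+x)\sqrt\ell}\sim\frac\sigma{\sqrt\gamma}.$$

The other terms are $O_P(n^{-1/2})$, plus $O_P(\sqrt k/n)$ for singular $\alpha$. They are therefore $O_P(\sqrt{L/n})$. This is $o_P(s)$ for $\alpha>1/2$ and $o_P(b)$ for $\alpha\le1/2$.

*Case $\alpha=1$.* We have $H_1=\log\Lambda-Q/\Lambda$. Since $k\log n/(nL)=o(L)$, on the segment
$$Q/\Lambda=\log n-L/2+o_P(L).$$
The four partial derivatives of $H_1$ are
$$-\frac1\Lambda,\qquad\frac{1+Q/\Lambda}\Lambda,\qquad\frac{Q/\Lambda-\log\Lambda_1}\Lambda,\qquad\frac{Q/\Lambda-\log(\Lambda_2/k_2)}\Lambda.$$
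The first gives $\beta'=\gamma^{-2}(B'/B)b$. The last two are $\mp(1+o_P(1))L/(2n')$, which gives $\sigma_1^2+\sigma_2^2=s^2/\gamma$. The second contributes $O_P(\sqrt k\log n/n)$. This is $o_P(\omega)$, because
$$\omega\ge b^{3/4}s^{1/4}\asymp k^{3/4}L^{-1/2}n^{-7/8}.$$
This proves (13).

**The posterior.** By Lemma 2(a), the joint law of $(u,\xi_1,\xi_2,\text{counts})$ is within $o(1)$ in total variation of a law under which $u$ is independent of the other variables. We work under that law.

Let $Y_j$ be the total count in block $j$. Given the counts, the $\Lambda_j$ are independent Gamma variables, with shape $(\gamma-1)\ell_j+Y_j$ and rate $\gamma$. Since $Y_j/\ell_j\to1$ in probability, the centered posterior of $\xi_j$ converges weakly, in probability, to $N(0,1/\gamma)$.

Pass to a subsequence on which $(\beta',\sigma/\gamma)/\omega\to(\beta_*,\sigma_*)$. After centering and division by $\omega$, the posterior of the main terms of (13) converges to the law of $u\beta_*+\sigma_*Z$.

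For every $c\in\mathbb R$ and $t\ge0$,
$$\mathbb P(|c+u\beta_*+\sigma_*Z|\le t)\le\max\{\tfrac12,\ \mathbb P(|\beta_*+\sigma_*Z|\le t)\}.\tag{14}$$
Indeed, if $t<\beta_*$, the intervals $[-t-\beta_*,t-\beta_*]$ and $[-t+\beta_*,t+\beta_*]$ are disjoint. Otherwise their indicators sum to the indicators of two centered intervals. The probability that $c+\sigma_*Z$ lies in a centered interval is largest at $c=0$.

The right side of (14) is less than $1-\epsilon$ when $t<q(\beta_*,\sigma_*)$. Therefore
$$\liminf R_\alpha/\omega\ge q(\beta_*,\sigma_*)\ge\gamma^{-2\alpha-1}\lim q(\beta,\sigma)/\omega.$$
Let $\gamma\downarrow1$ and take the supremum over $x,y$. This proves $R_\alpha\sim\mathcal E$.

### 6.3 Squared error for Shannon entropy

By Lemma 5, the estimator of Section 6.1 has mean squared error at most $\gamma^{-4}b^2+s^2+o(\omega^2)$. Clip it to $[0,L]$. The Poisson reduction then costs $L^2e^{-\Omega(n^{1/3})}=o(s^2)$. Letting $\gamma\uparrow1$ gives the upper bound in (1).

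For the lower bound, use the posterior limit of Section 6.2 with the bounded loss $\min(t^2,A)$. The lower limit of the minimax squared error, divided by $\omega^2$, is at least
$$\inf_c\mathbb E\min\{(c+u\beta_*+\sigma_*Z)^2,A\}.$$
This tends to $\beta_*^2+\sigma_*^2$ as $A\to\infty$. Letting $\gamma\downarrow1$ proves (1). ∎

## 7. Proof of the Corollary

The function $\mathcal E(k,\cdot)$ is continuous, and $\mathcal E(k,tn)\le t^{-\min(\alpha,1/2)}\mathcal E(k,n)$ for $t\ge1$. Applying Theorem 2 at $(1\pm\eta)n^*$, for each fixed $\eta>0$, gives $S_\alpha\sim n^*$.

If $s=o(b)$, then $\mathcal E\sim\kappa_\alpha b$. For $\alpha>1$ this is because $(1-y)y^{\alpha-1}$ is largest at $y=1-1/\alpha$.

If $b=o(s)$, then $\mathcal E\sim zs$ for $\alpha=1$, and $\mathcal E\sim z\sup_{x,y}\sigma_{x,y}$ otherwise. The supremum is approached at $x=2\alpha-1$ as $y\to1$. At that value of $x$,
$$\frac{x^{2-1/\alpha}}{(1+x)^2}=\frac{(2\alpha-1)^{2-1/\alpha}}{4\alpha^2}.$$

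Setting these two asymptotic forms equal to $\delta$ gives $n_B$ and $n_V$. Finally, $n_V=o(n_B)$ implies $s=o(b)$ at $n=n_B$, and $n_B=o(n_V)$ implies $b=o(s)$ at $n=n_V$. ∎
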